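\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,a4wide}

\let\le\leqslant
\let\ge\geqslant

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Ex}[equation]{Example}
\newenvironment{Proof}{\noindent{\bf Proof.}\ }{\hfill$\square$\par\medskip}

\newcommand{\BB}{{\mathbb{B}}}
\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BR}{{\mathbb{R}}}
\newcommand{\UX}{{\underline{X}}}
\newcommand{\UZ}{{\underline{Z}}}
\newcommand{\Uk}{{\underline{k}}}
\newcommand{\Ux}{{\underline{x}}}
\newcommand{\Uz}{{\underline{z}}}
\newcommand{\OI}{{\overline{I}}}
\DeclareMathOperator{\Rad}{Rad}

\begin{document}

\title{The Strong Nullstellensatz on the Closed Polydisc\\
by the Rabinowitsch Trick}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

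\begin{abstract}
Give the ring of complex polynomials in $n$ variables the $\ell_1$-norm of the coefficients. Pink proved that a polynomial which vanishes at all zeros of an ideal in the closed unit polydisc has a power in the closure of that ideal. We give a short proof, which combines the {\L}ojasiewicz inequality with Cauchy's theorem in one variable. Cutting a square into small squares yields a weak Nullstellensatz with polynomial bounds, and these bounds allow the Rabinowitsch trick to be carried out in a Banach algebra.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{Intro}

{\bf Background:}
Let $I$ be an ideal of $\BC[\UX]:=\BC[X_1,\ldots,X_n]$, and let $g$ be a polynomial vanishing at all common zeros of~$I$. Hilbert's Nullstellensatz says that some power of $g$ lies in~$I$. The argument of Rabinowitsch \cite{Rab} can be phrased as follows. By the weak Nullstellensatz, $1-Tg$ is invertible in $(\BC[\UX]/I)[T]$. Its inverse $\sum_k g^kT^k$ is therefore a polynomial in~$T$, and so $g$ is nilpotent modulo~$I$.

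In a commutative Banach algebra the first half of this argument survives: if all characters vanish on~$b$, then $1-tb$ is invertible for every $t\in\BC$. But the entire function $(1-tb)^{-1}$ need not be a polynomial, and $b$ need not be nilpotent. Pink \cite{Pink} showed that the strong Nullstellensatz nevertheless holds for polynomial ideals that are closed in the $\ell_1$-norm.

His proof first divides a power of $g$ by the generators of $I$ in a ring of differentiable functions. It then makes the coefficients holomorphic by solving a succession of $\bar\partial$-equations with regularity up to the boundary, following Krantz-Li \cite{KL}. Finally it invokes a theorem on the absolute convergence of multiple Fourier series. Passing from smooth to holomorphic division is also a step in the recent work of Chen-Guo-Wang \cite[Lem.\;2.1]{CGW} on the analogous problem for Hardy spaces.

\medskip
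{\bf Results of this article:}
Throughout, $\BC[\UX]$ carries the norm
\begin{equation}\label{NormDef}
\textstyle\bigl\Vert\sum_\Uk a_\Uk\UX^\Uk\bigr\Vert\ :=\ \sum_\Uk|a_\Uk|,
\end{equation}
and $\BB\subset\BC$ is the closed unit disc. For an ideal $I$ we write $\OI$ for its closure in $\BC[\UX]$ and put
\begin{equation}\label{MIDef}
M(I)\ :=\ \bigl\{\Uz\in\BB^n\bigm| f(\Uz)=0\ \hbox{for all}\ f\in I\bigr\}.
\end{equation}
The ideal of all polynomials vanishing on $M(I)$ is denoted by $I(M(I))$, and $\Rad$ stands for the radical. We give a new proof of the main theorem of Pink \cite[Thm.\;1.7]{Pink}:

\begin{Thm}\label{NS}
Every ideal $I\subset\BC[\UX]$ satisfies $I(M(I))=\Rad(\OI)$.
\end{Thm}

The proof supplies an exponent. If $I=(f_1,\ldots,f_m)$ and $|g|^r\le C\max_j|f_j|$ on~$\BB^n$ for an integer $r\ge1$, then $g^N\in\OI$ for $N=3^nr+1$. We do not revisit the explicit descriptions of $\OI$ in special cases that occupy the later sections of~\cite{Pink}.

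\medskip
{\bf Methods:}
We complete the Rabinowitsch argument by showing that $(1-tb)^{-1}$ grows only polynomially in~$t$, where $b$ is the class of $g$ modulo~$\OI$. Liouville's theorem then makes it a polynomial. The growth estimate comes from a weak Nullstellensatz with bounds, which is proved in Section \ref{Prelim} by eliminating one variable at a time. Section \ref{NSProof} verifies its hypothesis and deduces Theorem~\ref{NS}.

The only result beyond textbook analysis that we use is the {\L}ojasiewicz inequality, which is also the starting point in~\cite{Pink}. We need no $\bar\partial$-equation, no boundary regularity and no Fourier series. In particular we bypass the exact representation of a power of $g$ with absolutely convergent power series as coefficients, through which \cite{Pink} reaches the theorem.

The ingredients have a history. Cohen \cite{Cohen} solved Bezout equations in Banach algebras by following the proof of the Gelfand-Mazur theorem instead of passing to a maximal ideal. Coquand-Spitters \cite{CS} give an account of this method, including the use of divided differences and Neumann series that reappears below. Proposition \ref{Elim} is a quantitative form of that principle, proved with the subdivision familiar from Goursat's proof of Cauchy's theorem. Bezout identities with bounded coefficients, taken modulo ideals that need not be closed, are also basic to the functional calculus of Waelbroeck \cite{Wael}, which Cnop \cite{Cnop} applied to a Nullstellensatz for holomorphic functions with growth conditions. That polynomial growth of $(1-tb)^{-1}$ forces nilpotence is classical. The contribution of this article is to combine these ideas into a short proof of Theorem~\ref{NS}.

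Section \ref{Ex} contains two examples, which are not needed for the proof.

\section{Preliminaries from analysis}
\label{Prelim}

Let $B$ be a commutative complex Banach algebra with a unit element of norm $\le1$. The zero algebra is allowed. We use the Neumann series, the holomorphy of inversion, and Cauchy's theorem and estimates for $B$-valued functions of one complex variable (see Rudin \cite[Ch.\;3 and 10]{Rudin}).

\begin{Def}\label{UniDef}
A tuple $(y_1,\ldots,y_m)$ in $B$ is \emph{$K$-unimodular} if $\sum_j y_jv_j=1$ for some $v_j\in B$ with $\Vert v_j\Vert\le K$ for all~$j$.
\end{Def}

\begin{Prop}\label{Elim}
There is an absolute constant $c\ge1$ with the following property. Let $x,y_1,\ldots,y_m\in B$ with $\Vert x\Vert\le1$, and let $K\ge1$. If $(y_1,\ldots,y_m,s-x)$ is $K$-unimodular for every $s\in\BB$, then $(y_1,\ldots,y_m)$ is $cK^3$-unimodular.
\end{Prop}

\begin{Proof}
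Rounding $K$ up at most doubles it, so we may assume that $K$ is an integer. Put $\delta:=\frac{1}{6K}$, and cut the square $Q\subset\BC$ with corners $\pm2\pm2i$ into $(24K)^2$ closed squares of side~$\delta$. For each small square $S$ we choose $B$-valued functions $u_S$ and $v_{S,j}$, holomorphic near $S$ and of norm $\le6K$ on~$S$, such that
\begin{equation}\label{Local}
(z-x)\,u_S(z)+\sum_{j}y_j\,v_{S,j}(z)\ =\ 1.
\end{equation}
\begin{enumerate}
\item[(a)] If $|z|\ge1+\delta$ on all of~$S$, take $v_{S,j}:=0$ and $u_S(z):=(z-x)^{-1}=\sum_{k\ge0}x^kz^{-k-1}$, which has norm $\le1/\delta=6K$. This case includes all squares that meet $\partial Q$, because $2-\sqrt2\,\delta\ge1+\delta$.
\item[(b)] Otherwise there is a point $s\in\BB$ with $|z-s|\le3\delta=\frac1{2K}$ for all $z\in S$. Write $(s-x)u+\sum_jy_jv_j=1$ with $\Vert u\Vert,\Vert v_j\Vert\le K$. Then
$$e(z)\ :=\ (z-x)u+\sum_jy_jv_j\ =\ 1+(z-s)u$$
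has an inverse of norm $\le2$ on~$S$. Take $u_S:=ue^{-1}$ and $v_{S,j}:=v_je^{-1}$.
\end{enumerate}
Suppose that $S$ and $S'$ share an edge~$E$. Multiply (\ref{Local}) for $S'$ by $u_S$, multiply (\ref{Local}) for $S$ by $u_{S'}$, and subtract. The terms involving $z-x$ cancel, and on $E$ we are left with
\begin{equation}\label{Jump}
u_S-u_{S'}\ =\ \sum_jy_j\,\bigl(u_Sv_{S',j}-u_{S'}v_{S,j}\bigr).
\end{equation}
Now add up Cauchy's theorem for all the small squares:
$$0\ =\ \sum_S\int_{\partial S}u_S\,dz
\ =\ \int_{\partial Q}(z-x)^{-1}\,dz+\sum_E\int_E(u_S-u_{S'})\,dz.$$
Here $E$ runs through the interior edges of the grid, $S$ and $S'$ are the two squares along~$E$, and $E$ is oriented as part of~$\partial S$. Integrating the series in (a) term by term shows that the integral over $\partial Q$ is $2\pi i$. By (\ref{Jump}) we thus have $\sum_jy_jw_j=1$ with
$$w_j\ :=\ -\frac1{2\pi i}\sum_E\int_E\bigl(u_Sv_{S',j}-u_{S'}v_{S,j}\bigr)\,dz.$$
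The integrands have norm at most $72K^2$, and the interior edges have total length $8(24K-1)$. Hence $\Vert w_j\Vert$ is at most an absolute constant times~$K^3$.
\end{Proof}

Iterating this gives the weak Nullstellensatz with bounds:

\begin{Thm}\label{Weak}
For every $n\ge0$ there is a constant $c_n$ with the following property. Let $x_1,\ldots,x_n,y_1,\ldots,y_m\in B$ with all $\Vert x_i\Vert\le1$, and let $K\ge1$. If
$$(y_1,\ldots,y_m,\,z_1-x_1,\ldots,z_n-x_n)$$
is $K$-unimodular for every $\Uz\in\BB^n$, then $(y_1,\ldots,y_m)$ is $c_nK^{3^n}$-unimodular.
\end{Thm}

\begin{Proof}
For $n=0$ take $c_0:=1$. For $n\ge1$, Proposition \ref{Elim} with $x=x_n$ shows that $(y_1,\ldots,y_m,z_1-x_1,\ldots,z_{n-1}-x_{n-1})$ is $cK^3$-unimodular for every $(z_1,\ldots,z_{n-1})\in\BB^{n-1}$. By induction the assertion holds with $c_n:=c_{n-1}c^{3^{n-1}}$.
\end{Proof}

\section{Proof of the strong Nullstellensatz}
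\label{NSProof}

Let $I=(f_1,\ldots,f_m)$ with $m\ge1$, and let $g\in I(M(I))$.

The {\L}ojasiewicz inequality (see Bochnak-Coste-Roy \cite[Cor.\;2.6.7]{BCR}) reads as follows. If $\varphi$ and $\psi$ are continuous semialgebraic real functions on a compact semialgebraic subset of~$\BR^d$, and $\psi$ vanishes wherever $\varphi$ does, then $|\psi|^r\le C|\varphi|$ for some integer $r\ge1$ and some $C\ge1$. We apply it to $\varphi=\max_j|f_j|$ and $\psi=|g|$ on $\BB^n\subset\BR^{2n}$ and obtain
\begin{equation}\label{Loja}
|g(\Uz)|^r\ \le\ C\max_j|f_j(\Uz)|\qquad\hbox{for all }\Uz\in\BB^n.
\end{equation}

Since $\OI$ is a closed ideal, the quotient seminorm on $\BC[\UX]/\OI$ is an algebra norm. Let $B$ be the completion of this quotient, and let $x_i\in B$ be the class of~$X_i$. Then $\Vert x_i\Vert\le1$, and a polynomial $p$ satisfies $p(\Ux)=0$ if and only if $p\in\OI$. Put $b:=g(\Ux)$.

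For any polynomial $p$ we can write $p(\UZ)-p(\UX)=\sum_i(Z_i-X_i)\,p_i(\UZ,\UX)$ with polynomials $p_i$ in $2n$ variables. Therefore
\begin{equation}\label{Diff}
p(\Uz)\ =\ p(\Ux)+\sum_{i=1}^n(z_i-x_i)\,p_i(\Uz,\Ux)
\end{equation}
in~$B$, and the $p_i(\Uz,\Ux)$ are bounded for $\Uz\in\BB^n$. Let $L\ge1$ be a common bound for their norms as $p$ ranges over $g,f_1,\ldots,f_m$.

\begin{Lem}\label{Point}
For all $t\in\BC$ and $\Uz\in\BB^n$, the tuple $(1-tb,\,z_1-x_1,\ldots,z_n-x_n)$ is $K$-unimodular with $K:=CL\,(2+2|t|)^r$.
\end{Lem}

\begin{Proof}
If $|tg(\Uz)|\le\frac12$, then (\ref{Diff}) for $p=g$ gives
$$1-tg(\Uz)\ =\ (1-tb)-t\sum_i(z_i-x_i)\,g_i(\Uz,\Ux).$$
The left hand side is a scalar of absolute value $\ge\frac12$. Dividing by it expresses $1$ with coefficients of norm at most $\max(2,2|t|L)\le K$.

If $|tg(\Uz)|>\frac12$, then by (\ref{Loja}) some generator $f=f_j$ satisfies $|f(\Uz)|\ge C^{-1}(2|t|)^{-r}$. As $f(\Ux)=0$, dividing (\ref{Diff}) for $p=f$ by the scalar $f(\Uz)$ expresses $1$ as a combination of the $z_i-x_i$ with coefficients of norm at most $CL\,(2|t|)^r\le K$.
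\end{Proof}

\begin{Prop}\label{Power}
We have $g^N\in\OI$ for $N:=3^nr+1$.
\end{Prop}

\begin{Proof}
By Lemma \ref{Point} and Theorem \ref{Weak}, the element $1-tb$ is invertible for every $t\in\BC$, and
$$\bigl\Vert(1-tb)^{-1}\bigr\Vert\ \le\ c_n\bigl(CL\,(2+2|t|)^r\bigr)^{3^n}\ =\ O\bigl((1+|t|)^{N-1}\bigr).$$
The function $t\mapsto(1-tb)^{-1}$ is thus entire, with Taylor series $\sum_kb^kt^k$ at the origin. The Cauchy estimate on the circle $|t|=R$ gives $\Vert b^N\Vert=O(1/R)$ as $R\to\infty$. Hence $b^N=0$, which means that $g^N\in\OI$.
\end{Proof}

\begin{Thm}\label{NSrep}
{\bf(=\ \ref{NS})}\
Every ideal $I\subset\BC[\UX]$ satisfies $I(M(I))=\Rad(\OI)$.
\end{Thm}

\begin{Proof}
Proposition \ref{Power} gives the inclusion $I(M(I))\subset\Rad(\OI)$. For the other one let $\Uz\in M(I)$. Since $|p(\Uz)|\le\Vert p\Vert$ for all~$p$, the polynomials vanishing at $\Uz$ form a closed prime ideal. It contains~$I$, hence $\OI$, and hence $\Rad(\OI)$.
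\end{Proof}

\section{Examples}
\label{Ex}

\begin{Ex}\label{Ex1}
\rm The exponent in Proposition \ref{Power} must grow at least linearly with~$r$. Indeed, the ideal $I=(X^r)\subset\BC[X]$ is closed, and $g=X$ satisfies (\ref{Loja}), but no power of $g$ below the $r$-th lies in~$I$.

In a given case the exponent can be far from optimal. Take $f=X_1+X_2-2$ and $g=X_1-1$. On $\BB^2$ we have $|z_1-1|^2\le2\operatorname{Re}(1-z_1)\le2|f(\Uz)|$, so we obtain $g^{19}\in\overline{(f)}$. A direct computation of Pink \cite[Ex.\;8.1]{Pink} shows that $g$ itself lies in $\overline{(f)}$.
\end{Ex}

\begin{Ex}\label{Ex2}
\rm The bound in Theorem \ref{Weak} is what distinguishes (\ref{NormDef}) from norms for which the strong Nullstellensatz fails. Give $\BC[X]$ the algebra norm $\sum_k|a_k|/k!$ instead. The only continuous character is then evaluation at~$0$, and the zero ideal is closed, but $X$ is not nilpotent. In the completion $1-tX$ is still invertible for every~$t$, but its inverse has norm $e^{|t|}$.
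\end{Ex}

\end{document}
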